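\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\e}{\textup{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Boxes, extended boxes, and invariant means]{Boxes, extended boxes, and invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Durcik and Kova\v{c} showed that sets of positive upper Banach density contain boxes, $3$AP-extended boxes, and corner-extended boxes of all sufficiently large sizes. We give a short proof of these three theorems. It replaces multilinear singular integrals by an elementary Hilbert space argument, which shows that a multiple correlation sequence has only one invariant mean. The proof lowers the dimensional threshold for extended boxes to $5$, for every admissible exponent. It also applies, with no changes, to full grids and to arithmetic progressions of any length.
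\end{abstract}

\maketitle


\section{Introduction}

A density theorem in Euclidean Ramsey theory asserts that a measurable set contains a prescribed pattern as soon as it occupies a positive proportion of the space. For $A\subseteq\R^m$ this proportion is measured by the \emph{upper Banach density}
\[ \overline{\delta}(A) := \limsup_{R\to\infty}\sup_{x\in\R^m}\frac{|A\cap(x+[0,R]^m)|}{R^m}. \]
We are concerned with theorems that find the pattern at \emph{every} sufficiently large scale. For pairs of points in the plane such a theorem is due to Furstenberg, Katznelson, and Weiss \cite{FKW}, Falconer and Marstrand \cite{FM}, and Bourgain \cite{B}, who also treated simplices. Lyall and Magyar \cite{LM1} obtained one for rectangles. The subject of this paper is the following three theorems of Durcik and Kova\v{c} \cite{DK1}.

Fix positive integers $d_1,\ldots,d_n$, put $D:=d_1+\cdots+d_n$, and identify $\R^D$ with $\R^{d_1}\times\cdots\times\R^{d_n}$. Also fix numbers $a_1,\ldots,a_n>0$. A \emph{box} with edges $s_j\in\R^{d_j}$ is a set of points
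\begin{equation}\label{eq:box}
(x_1+i_1s_1,\,\ldots,\,x_n+i_ns_n),\quad i_1,\ldots,i_n\in\{0,1\}.
\end{equation}

\begin{theorem}\label{thm:box}
Let $d_1,\ldots,d_n\geq2$. If $A\subseteq\R^D$ is measurable and $\overline{\delta}(A)>0$, then for all sufficiently large $\lambda$ there is a box in $A$ with $\|s_j\|_{\ell^2}=\lambda a_j$ for every $j$.
\end{theorem}

This was proved in \cite{DK1} for $d_j\geq5$. The sharp range $d_j\geq2$ is due to Lyall and Magyar \cite{LM2}, who used hypergraph regularity. Shorter proofs, based on the heat flow, were later given by Durcik and Kova\v{c} \cite{DK2} and by Kova\v{c} \cite{K}.

A \emph{$3$AP-extended box} consists of \eqref{eq:box} and the $n$ points $(x_1,\ldots,x_j+2s_j,\ldots,x_n)$. An example of Bourgain \cite{B} rules out the Euclidean norm for any pattern containing a three-term progression. Cook, Magyar, and Pramanik \cite{CMP} discovered that the obstruction disappears for the norms $\|s\|_{\ell^p}=(\sum_i|s^{(i)}|^p)^{1/p}$ with $1<p<\infty$, $p\neq2$, where $s^{(i)}$ are the coordinates of $s$.

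\begin{theorem}\label{thm:ap}
Let $1<p<\infty$, $p\neq2$, and $d_1,\ldots,d_n\geq5$. If $A\subseteq\R^D$ is measurable and $\overline{\delta}(A)>0$, then for all sufficiently large $\lambda$ there is a $3$AP-extended box in $A$ with $\|s_j\|_{\ell^p}=\lambda a_j$ for every $j$.
\end{theorem}

A \emph{corner-extended box} in $\R^D\times\R^D$ consists of the points
\begin{align*}
&(x_1+i_1s_1,\,\ldots,\,x_n+i_ns_n,\ y_1,\ldots,y_n), && i_1,\ldots,i_n\in\{0,1\},\\
&(x_1,\ldots,x_n,\ y_1,\ldots,y_j+s_j,\ldots,y_n), && j=1,\ldots,n.
\end{align*}
The case $n=1$ was first studied by Durcik, Kova\v{c}, and Rimani\'{c} \cite{DKR}.

\begin{theorem}\label{thm:corner}
Let $1<p<\infty$, $p\neq2$, and $d_1,\ldots,d_n\geq5$. If $A\subseteq\R^D\times\R^D$ is measurable and $\overline{\delta}(A)>0$, then for all sufficiently large $\lambda$ there is a corner-extended box in $A$ with $\|s_j\|_{\ell^p}=\lambda a_j$ for every $j$.
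\end{theorem}

In \cite{DK1} Theorems~\ref{thm:ap} and \ref{thm:corner} are proved for dimensions above a threshold that depends on $p$. That proof sums errors over lacunary scales and bounds the sum by the singular Brascamp--Lieb inequalities of Durcik and Thiele \cite{DT}. We know of no other proof in the literature.

Our argument is insensitive to the shape of the pattern, so it is easiest to prove the three theorems at once, in the following form.

\begin{theorem}\label{thm:general}
Let $k\geq2$ be an integer and assume one of the following:
\begin{itemize}
\item[(i)] $p\in[1,\infty)\setminus\{1,\ldots,k-1\}$ and $d_1,\ldots,d_n>2^{k-1}$;
\item[(ii)] $k=p=2$ and $d_1,\ldots,d_n\geq2$.
\end{itemize}
For each $j=1,\ldots,n$ let $v_{j,0}=0$, $v_{j,1},\ldots,v_{j,k-1}$ be linear maps from $\R^{d_j}$ to $\R^m$. Let $A\subseteq\R^m$ be measurable with $\overline{\delta}(A)>0$. Then there is $\lambda_0>0$ such that for all $\lambda_1,\ldots,\lambda_n\geq\lambda_0$ there are $x\in\R^m$ and $s_j\in\R^{d_j}$ with $\|s_j\|_{\ell^p}=\lambda_j$ for which
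\begin{equation}\label{eq:pattern}
x+v_{1,i_1}s_1+\cdots+v_{n,i_n}s_n\in A\quad\text{for all } i_1,\ldots,i_n\in\{0,\ldots,k-1\}.
\end{equation}
\end{theorem}

To obtain Theorems~\ref{thm:box}--\ref{thm:corner}, take $\lambda_j=\lambda a_j$ and let $\iota_j\colon\R^{d_j}\to\R^D$ be the inclusion of the $j$-th factor. Theorem~\ref{thm:box} is case (ii) with $v_{j,1}=\iota_j$. Theorem~\ref{thm:ap} follows from case (i) with $k=3$, $v_{j,1}=\iota_j$, $v_{j,2}=2\iota_j$. Theorem~\ref{thm:corner} follows from case (i) with $k=3$, $v_{j,1}=(\iota_j,0)$, $v_{j,2}=(0,\iota_j)$.

The second of these choices gives the whole $3^n$-point grid, a pattern that was left open in \cite{DK1}. The choice $n=1$, $v_{1,i}s=is$ gives $k$-term progressions in $\R^d$, $d>2^{k-1}$, with gaps of every large $\ell^p$-norm. This answers \cite[Problem~4]{DK2}, which is recorded in \cite{KS} as open for $k\geq4$. For progressions the restriction on $p$ is necessary \cite[Proposition~4.1]{DKR}.

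\smallskip
Here is the idea. We pass to a limit in which $A$ is represented by a single function $C(s_1,\ldots,s_n)$, the density of the points $x$ satisfying \eqref{eq:pattern}. We show that the averages of $C$ over all large boxes converge to one and the same number, wherever the boxes are located. A thickened sphere of large radius is approximately a union of large boxes, so the average of $C$ over it is close to that number. No comparison of different scales is needed.

The convergence of these averages is a weak form of the theorem of Tao \cite{T} on multiple ergodic averages, in Austin's version \cite{A1} for F{\o}lner sequences. We do not quote that theorem, since the form we need has a proof of about fifteen lines (Theorem~\ref{thm:mean}). The algebraic step in that proof is the reduction of Walsh \cite{W}, and the idea of keeping the additional averaging variable as a coordinate of a larger space is in Austin's paper \cite{A2}. Working with invariant means and weak limits makes their decompositions and couplings unnecessary. Passing to a limiting object goes back, in this subject, to \cite{FKW}. The remaining two steps streamline those of \cite{CMP} and \cite{DK1}: the main term comes from Varnavides' averaging \cite{V}, and the sphere is thickened, one factor at a time, using the Cauchy--Schwarz inequality and a one-dimensional oscillatory integral.

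Beyond textbook analysis, the only result we quote is the discrete density theorem stated at the beginning of Section~\ref{sec:comb}. For Theorem~\ref{thm:box} it is the pigeonhole principle, and for Theorems~\ref{thm:ap} and \ref{thm:corner} it is the corners theorem of Ajtai and Szemer\'{e}di \cite{AS}. The multidimensional Szemer\'{e}di theorem, which is used in \cite{DK1}, is needed here only for $k\geq4$. On the other hand, our proof is purely qualitative. It gives neither the singular integral estimates of \cite{DK1} nor the bounds for the number of exceptional lacunary scales that follow from them.

Section~\ref{sec:scheme} reduces Theorem~\ref{thm:general} to three propositions. The first two are proved in Section~\ref{sec:comb} and the third in Section~\ref{sec:analysis}.


\section{Scheme of the proofs}
\label{sec:scheme}

The data of Theorem~\ref{thm:general} are fixed from now on. We write $X\lesssim Y$ if $X\leq KY$ with a constant $K$ depending only on $k$, $p$, and the dimensions. We put $\e(t):=\exp(2\pi\sqrt{-1}\,t)$ and $\widehat{\nu}(\xi):=\int\e(-\xi\cdot s)\dd\nu(s)$. An integrable function $g$ is identified with the measure $g(s)\dd s$. A \emph{torus} means a group $\T=\R^m/R\Z^m$, $R>0$, with its Haar probability measure $|\cdot|$. Vectors of $\R^m$ act on it by translations.

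For $\bs=(s_1,\ldots,s_n)\in\R^D$, $\blam\in\R^n$, and $\bi\in I:=\{0,\ldots,k-1\}^n$ we write
\[ \blam\bs:=(\lambda_1s_1,\ldots,\lambda_ns_n),\qquad V_{\bi}\bs:=v_{1,i_1}s_1+\cdots+v_{n,i_n}s_n. \]
The \emph{counting function} of a Borel subset $E$ of a torus $\T$ is
\[ C_E(\bs):=\int_{\T}\prod_{\bi\in I}\one_E(x+V_{\bi}\bs)\dd x. \]
More generally, a \emph{$k$-point correlation} on $\R^d$ is any function of the form
\begin{equation}\label{eq:corr}
c(s)=\int_{\T}\prod_{i=0}^{k-1}\one_{E_i}(x+w_is)\dd x,
\end{equation}
where $\T$ is a torus, $E_i\subseteq\T$ are Borel sets, and $w_i\colon\R^d\to\R^m$ are linear maps. Correlations and counting functions take values in $[0,1]$. They are continuous, because translations are continuous in $\textup{L}^1(\T)$. Grouping the factors of $C_E$ according to the value of $i_j$, we see that
\begin{equation}\label{eq:separate}
\bs\mapsto C_E(\blam\bs)\ \text{ is a $k$-point correlation in each variable $s_j$ separately.}
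\end{equation}
For a finite complex measure $\nu$ on $\R^d$ we define the seminorm
\[ \|\nu\|_{(k)}:=\sup\Big\{\Big|\int_{\R^d}c\dd\nu\Big| : c\text{ is a $k$-point correlation}\Big\}. \]
It is at most the total variation of $\nu$, and it does not change when $\nu$ is pushed forward by a dilation.

The proof rests on three propositions.

\begin{proposition}\label{prop:main}
For every $\delta>0$ there are $\gamma>0$ and a finite set $\Lambda\subseteq(\Z\setminus\{0\})^n$ such that
\[ \sum_{\bl\in\Lambda}C_E(\bl\bs)\geq\gamma \]
for every $\bs\in\R^D$ and every Borel subset $E$ of a torus with $|E|\geq\delta$.
\end{proposition}

\begin{proposition}\label{prop:sphere}
Let $d$ be one of the dimensions $d_1,\ldots,d_n$. There is a probability measure $\sigma$ on $\{s\in\R^d:\|s\|_{\ell^p}=1\}$ for which $\|\sigma-g\|_{(k)}$ can be made arbitrarily small by choosing a probability density $g\in\textup{L}^1(\R^d)$.
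\end{proposition}

\begin{proposition}\label{prop:limit}
Let $E_N$ be Borel subsets of tori $\T_N$, $N=1,2,\ldots$, and suppose that $C_{E_N}\to C$ in the weak-$*$ topology of $\textup{L}^\infty(\R^D)$. Then there is a number $\theta$ such that, for every $g\in\textup{L}^1(\R^D)$,
\[ \int_{\R^D}C(\blam\bs)g(\bs)\dd\bs\longrightarrow\theta\int_{\R^D}g\quad\text{as }\min_j|\lambda_j|\to\infty. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After removing a null set we may assume that $A$ is Borel. Put $\delta:=\overline{\delta}(A)/2$ and choose cubes $Q_N=x_N+[0,R_N)^m$ with $R_N\to\infty$ and $|A\cap Q_N|\geq\delta R_N^m$. Let $E_N$ be the image of $A\cap Q_N$ in $\T_N:=\R^m/R_N\Z^m$, so that $|E_N|\geq\delta$. Passing to a subsequence, we may assume that $C_N:=C_{E_N}$ converges weak-$*$ to some $C$. Then also $C_N(\blam\,\cdot)\to C(\blam\,\cdot)$ weak-$*$ whenever all $\lambda_j$ are nonzero. Let $\theta$ be given by Proposition~\ref{prop:limit}.

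By Proposition~\ref{prop:main}, for all $N$ and all $t>0$,
\[ \sum_{\bl\in\Lambda}\int_{[0,1]^D}C_N(t\bl\bs)\dd\bs\geq\gamma. \]
Letting first $N\to\infty$ and then $t\to\infty$, we get $\theta\geq\gamma/\#\Lambda>0$.

Proposition~\ref{prop:sphere} gives probability measures $\sigma_j$ on the unit $\ell^p$-spheres of $\R^{d_j}$ and probability densities $g_j$ with $\|\sigma_j-g_j\|_{(k)}\leq\theta/(4n)$. Put $\sigma:=\sigma_1\otimes\cdots\otimes\sigma_n$ and $g:=g_1\otimes\cdots\otimes g_n$, so that
\[ \sigma-g=\sum_{j=1}^n g_1\otimes\cdots\otimes g_{j-1}\otimes(\sigma_j-g_j)\otimes\sigma_{j+1}\otimes\cdots\otimes\sigma_n. \]
Integrating the $j$-th term first in $s_j$ and using \eqref{eq:separate}, we obtain
\[ \Big|\int C_N(\blam\bs)\dd\sigma(\bs)-\int C_N(\blam\bs)g(\bs)\dd\bs\Big|\leq\frac{\theta}{4} \]
for all $N$ and $\blam$. Choose $\lambda_0$ so that $\int C(\blam\bs)g(\bs)\dd\bs\geq\theta/2$ whenever $\lambda_1,\ldots,\lambda_n\geq\lambda_0$. For every such $\blam$,
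\begin{equation}\label{eq:positive}
\liminf_{N\to\infty}\int C_N(\blam\bs)\dd\sigma(\bs)\geq\frac{\theta}{4}.
\end{equation}

Suppose that $A$ contains no pattern \eqref{eq:pattern} of the sizes $\lambda_1,\ldots,\lambda_n$, and let $\bs$ lie in the support of $\sigma$. A point $x\in Q_N$ can then contribute to $C_N(\blam\bs)$ only if one of the points $x+V_{\bi}(\blam\bs)$ lies outside $Q_N$. The distance from such an $x$ to the boundary of $Q_N$ is bounded independently of $N$ and $\bs$. Hence $C_N(\blam\bs)=O(1/R_N)$ uniformly on the support of $\sigma$, which contradicts \eqref{eq:positive}.
\end{proof}


\section{Combinatorial results}
\label{sec:comb}

We use the following discrete fact, in which $\mathbf{e}_1,\ldots,\mathbf{e}_{k-1}$ is the standard basis of $\Z^{k-1}$.
\begin{quote}
\emph{For every $\beta>0$ there is a positive integer $L$ such that each subset of $\{1,\ldots,L\}^{k-1}$ with at least $\beta L^{k-1}$ elements contains $b,\ b+l\mathbf{e}_1,\ \ldots,\ b+l\mathbf{e}_{k-1}$ for some $b$ and some integer $l\neq0$.}
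\end{quote}
It is trivial for $k=2$. It was proved by Ajtai and Szemer\'{e}di \cite{AS} for $k=3$, and by Furstenberg and Katznelson \cite{FK} in general.

\begin{lemma}\label{lm:var}
For every $\delta>0$ there are $L=L(\delta)$ and $\gamma(\delta)>0$ with the following property. If $E$ is a Borel subset of a torus $\T$ with $|E|\geq\delta$, and $w_0=0$, $w_1,\ldots,w_{k-1}\in\R^m$, then for some integer $l$ with $0<|l|\leq L$ the set
\[ E^{(l)}:=\bigcap_{i=0}^{k-1}(E-lw_i) \]
has measure at least $\gamma(\delta)$.
\end{lemma}

\begin{proof}
Take $L$ corresponding to $\beta=\delta/2$. For $x\in\T$ let $S_x$ be the set of all $b\in\{1,\ldots,L\}^{k-1}$ with $x+\sum_ib_iw_i\in E$. The average of $\#S_x/L^{k-1}$ over $x$ equals $|E|$, so $\#S_x\geq\beta L^{k-1}$ on a set of measure at least $\delta/2$. Each $x$ in that set belongs to $E^{(l)}-\sum_ib_iw_i$ for one of at most $2L^k$ pairs $(b,l)$ with $0<|l|\leq L$. Thus we can take $\gamma(\delta)=\delta/(4L^k)$.
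\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\delta_0:=\delta$, $\delta_j:=\gamma(\delta_{j-1})$, and $E_0:=E$. Applying Lemma~\ref{lm:var} successively for $j=1,\ldots,n$, we find integers $l_j$ with $0<|l_j|\leq L(\delta_{j-1})$ such that
\[ E_j:=\bigcap_{i=0}^{k-1}(E_{j-1}-l_jv_{j,i}s_j) \]
has measure at least $\delta_j$. Then $C_E(\bl\bs)=|E_n|\geq\delta_n$, and $\bl$ belongs to a finite set that does not depend on $E$ or $\bs$.
\end{proof}

We turn to Proposition~\ref{prop:sphere}. Write $\Delta_hg(s):=g(s)\overline{g(s+h)}$.

\begin{lemma}\label{lm:cs}\
\begin{itemize}
\item[(a)] Every finite complex measure $\nu$ on $\R^d$ satisfies $\|\nu\|_{(2)}\leq\sup_\xi|\widehat{\nu}(\xi)|$.
\item[(b)] If $k\geq3$ and $g\colon\R^d\to\mathbb{C}$ is bounded, measurable, and compactly supported, then
\[ \|g\|_{(k)}^2\leq\int_{\R^d}\|\Delta_hg\|_{(k-1)}\dd h. \]
\end{itemize}
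\end{lemma}

\begin{proof}
Translating $x$ in \eqref{eq:corr}, we may assume that $w_0=0$.

(a) By Parseval's identity, a $2$-point correlation equals $\sum_\xi\alpha_\xi\,\e(\xi\cdot w_1s)$, where the numbers $\alpha_\xi=\overline{\widehat{\one}_{E_0}(\xi)}\,\widehat{\one}_{E_1}(\xi)$ satisfy $\sum_\xi|\alpha_\xi|\leq1$. It remains to integrate term by term.

(b) By the Cauchy--Schwarz inequality in $x$,
\[ \Big|\int cg\Big|^2\leq\int_{\T}\Big|\int_{\R^d}\prod_{i=1}^{k-1}\one_{E_i}(x+w_is)\,g(s)\dd s\Big|^2\dd x=\int_{\R^d}\int_{\R^d}c_h(s)\,\Delta_hg(s)\dd s\dd h, \]
where $c_h$ is the $(k-1)$-point correlation formed from the sets $E_i\cap(E_i-w_ih)$ and the maps $w_i$, $1\leq i\leq k-1$.
\end{proof}

For $u\in\R$ and $s\in\R^d$ put
\[ \rho(s):=\|s\|_{\ell^p}^p,\qquad G_u(s):=\one_{[1,2]^d}(s)\,\e(-u\rho(s)). \]

\begin{lemma}\label{lm:osc}
If $p\in[1,\infty)\setminus\{1,\ldots,k-1\}$, then $\|G_u\|_{(k)}\lesssim(1+|u|)^{-d/2^{k-1}}$.
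\end{lemma}

\begin{proof}
Since $\|G_u\|_{(k)}\leq1$, we may assume $|u|\geq1$. Put $q:=k-2$. Apply Lemma~\ref{lm:cs}(b) $q$ times, together with H\"older's inequality in the shifts, which range over $[-1,1]^d$. Then apply Lemma~\ref{lm:cs}(a). This gives
\[ \|G_u\|_{(k)}^{2^q}\lesssim\int_{([-1,1]^d)^q}\sup_\xi\big|(\Delta_{h_1}\cdots\Delta_{h_q}G_u)^{\wedge}(\xi)\big|\dd h_1\cdots\dd h_q, \]
with no integration if $q=0$. The function $G_u$ is a tensor product of $d$ identical factors. Hence the right hand side equals $J(u)^d$, where $J(u)$ is the same expression for $d=1$, and it suffices to show that $J(u)\lesssim|u|^{-1/2}$.

Let $d=1$ and $h=(h_1,\ldots,h_q)$. The function $\Delta_{h_1}\cdots\Delta_{h_q}G_u$ vanishes outside the interval of those $t$ for which $t+\tau\cdot h\in[1,2]$ for all $\tau\in[0,1]^q$. On this interval it equals $\e(-u\phi(t))$, where
\[ \phi(t):=\sum_{\tau\in\{0,1\}^q}(-1)^{\tau_1+\cdots+\tau_q}(t+\tau\cdot h)^p. \]
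By the fundamental theorem of calculus,
\[ \phi''(t)=(-1)^q\,h_1\cdots h_q\ p(p-1)\cdots(p-k+1)\int_{[0,1]^q}(t+\tau\cdot h)^{p-k}\dd\tau, \]
so the assumption on $p$ gives $|h_1\cdots h_q|\lesssim|\phi''(t)|$. Van der Corput's lemma \cite[Chapter~VIII, Proposition~2]{S} states that the integral of $\e(\psi)$ over an interval is $O(\kappa^{-1/2})$ if $\psi$ is real and smooth and $|\psi''|\geq\kappa$ there. With $\psi(t)=-u\phi(t)-\xi t$ it yields
\[ \sup_\xi\big|(\Delta_{h_1}\cdots\Delta_{h_q}G_u)^{\wedge}(\xi)\big|\lesssim|u\,h_1\cdots h_q|^{-1/2}. \]
Integration over $h\in[-1,1]^q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
In case (ii) let $\sigma$ be the normalized surface measure of the Euclidean unit sphere. Since $d\geq2$, we have $\widehat{\sigma}(\xi)\to0$ as $\xi\to\infty$; see \cite[Chapter~VIII, \S3]{S}. Let $g$ be the convolution of $\sigma$ with the Gaussian $\varepsilon^{-d}\exp(-\pi|s|^2/\varepsilon^2)$. By Lemma~\ref{lm:cs}(a),
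\[ \|\sigma-g\|_{(2)}\leq\sup_\xi|\widehat{\sigma}(\xi)|\big(1-\exp(-\pi\varepsilon^2|\xi|^2)\big)\longrightarrow0\quad\text{as }\varepsilon\to0. \]

In case (i) we have $d>2^{k-1}$, so Lemma~\ref{lm:osc} gives $\int_{\R}\|G_u\|_{(k)}\dd u<\infty$. The push-forward of the Lebesgue measure on $[1,2]^d$ under $\rho$ has Fourier transform $u\mapsto\int G_u$. This function is integrable, because the constant $1$ is a correlation. Therefore the push-forward has a continuous density $H$. Fix $r>0$ with $H(r)>0$ and define
\[ \omega_\varepsilon(s):=\one_{[1,2]^d}(s)\,\varepsilon^{-1}\exp\big(-\pi(\rho(s)-r)^2/\varepsilon^2\big)=\int_{\R}\exp(-\pi\varepsilon^2u^2)\,\e(ur)\,G_u(s)\dd u. \]
These functions are nonnegative and $\int\omega_\varepsilon\to H(r)$ as $\varepsilon\to0$. Thus, along some sequence $\eta\to0$, the measures $\omega_\eta$ converge weakly to a measure $\omega$ on $[1,2]^d$ of mass $H(r)$, which is supported in $\{\rho=r\}$. For every $k$-point correlation $c$, Fubini's theorem gives
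\[ \Big|\int c\,(\omega_\eta-\omega_\varepsilon)\Big|\leq\int_{\R}\big|\exp(-\pi\eta^2u^2)-\exp(-\pi\varepsilon^2u^2)\big|\,\|G_u\|_{(k)}\dd u. \]
Since $c$ is continuous, we can let $\eta\to0$ and conclude that
\[ \|\omega-\omega_\varepsilon\|_{(k)}\leq\int_{\R}\big(1-\exp(-\pi\varepsilon^2u^2)\big)\|G_u\|_{(k)}\dd u\longrightarrow0\quad\text{as }\varepsilon\to0. \]
To obtain $\sigma$ and $g$, divide $\omega$ and $\omega_\varepsilon$ by their masses and push them forward by the dilation $s\mapsto r^{-1/p}s$.
\end{proof}


\section{Analytical results}
\label{sec:analysis}

A \emph{mean} on a measurable space $X$ is a positive linear functional $\mu$ on the bounded measurable functions $X\to\R$ such that $\mu(1)=1$. If $\R^m$ acts on $X$ by measurable maps $x\mapsto x+w$, then $\mu$ is \emph{invariant} if $\mu(f(\cdot+w))=\mu(f)$ for all $f$ and $w$. Invariant means on $\Z^D$ are defined in the same way, using the translations of $\Z^D$. A subscript indicates the variable in which a mean is taken. We fix a Banach limit $\LIM$, which is a mean on the positive integers that agrees with the usual limit on convergent sequences.

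Proposition~\ref{prop:limit} is a consequence of the following result.

\begin{theorem}\label{thm:mean}
Let $\R^m$ act on a measurable space $X$ by measurable maps, and let $\mu$ be an invariant mean on $X$. Let $f_1,\ldots,f_q\colon X\to\R$ be bounded and measurable, and let $w_1,\ldots,w_q\colon\Z^D\to\R^m$ be homomorphisms. Then all invariant means on $\Z^D$ assign the same value to the function
\begin{equation}\label{eq:a}
a(z):=\mu_x\Big(\prod_{i=1}^qf_i(x+w_iz)\Big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
For $z\in\Z^D$ put
\[ a(z):=\int_{[0,1)^D}C(z+t)\dd t=\lim_{N\to\infty}\int_{\T_N\times[0,1)^D}\prod_{\bi\in I}\one_{E_N}(x+V_{\bi}t+V_{\bi}z)\dd x\dd t. \]
This function has the form \eqref{eq:a}. Indeed, let $X$ be the disjoint union of the spaces $\T_N\times[0,1)^D$, with $\R^m$ acting on the first coordinate, and set
\[ \mu(F):=\LIM_{N}\int_{\T_N\times[0,1)^D}F,\qquad f_{\bi}(x,t):=\one_{E_N}(x+V_{\bi}t)\ \text{ for }x\in\T_N. \]
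Let $\theta$ be the value that invariant means assign to $a$.

Consider a sequence of boxes in $\Z^D$, meaning products of intervals, all of whose side lengths tend to infinity. The Banach limit of averages over these boxes, or over any subsequence of them, is an invariant mean on $\Z^D$. Hence $\theta$ is the only limit point of the corresponding averages of $a$, and so these averages converge to $\theta$.

Since $C$ is bounded, rounding the vertices of a box to integer points shows that the average of $C$ over an axis-parallel box in $\R^D$ tends to $\theta$ as its shortest side tends to infinity. Applied to the boxes $\blam B$, this proves the proposition when $g$ is the indicator function of an axis-parallel box $B$. Such functions span a dense subspace of $\textup{L}^1(\R^D)$ and $0\leq C\leq1$, so the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
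We use induction on $q$, for all $X$ and $\mu$ simultaneously. By the invariance of $\mu$ we can subtract $w_1$ from each $w_i$, and so assume that $w_1=0$. If $q=1$, then $a$ is constant. Let $q\geq2$.

Let $\mathcal{H}$ be the real Hilbert space obtained from the semi-inner product $\langle f,f'\rangle:=\mu(ff')$ by factoring out null vectors and completing. The functions
\[ u_z(x):=\prod_{i=2}^qf_i(x+w_iz),\quad z\in\Z^D, \]
form a bounded family in $\mathcal{H}$. By the Riesz representation theorem, each invariant mean $M$ on $\Z^D$ determines a vector $U_M\in\mathcal{H}$ such that
\[ \langle U_M,f\rangle=M_z\langle u_z,f\rangle\quad\text{for all }f\in\mathcal{H}. \]
Since $M(a)=\langle U_M,f_1\rangle$, it suffices to show that $U_M$ does not depend on $M$.

Fix $M$ and put $b(z):=\langle u_z,U_M\rangle$. By the invariance of $M$,
\[ b(z)=M_y\langle u_z,u_y\rangle=M_y\langle u_z,u_{z+y}\rangle=M_y\,\mu_x\Big(\prod_{i=2}^qF_i(x+w_iz,\,y)\Big), \]
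where $F_i(x,y):=f_i(x)f_i(x+w_iy)$. The functional $F\mapsto M_y\,\mu_xF(x,y)$ is a mean on $X\times\Z^D$, invariant under the action of $\R^m$ on the first coordinate. Thus $b$ has the form \eqref{eq:a} with only $q-1$ factors. By the induction hypothesis, $M'(b)=M(b)$ for every invariant mean $M'$, which says that
\[ \langle U_{M'},U_M\rangle=\langle U_M,U_M\rangle. \]
Exchanging the roles of $M$ and $M'$ gives $\langle U_M,U_{M'}\rangle=\langle U_{M'},U_{M'}\rangle$. Together these two identities imply $\|U_M-U_{M'}\|^2=0$.
\end{proof}


\end{document}
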